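\documentclass[10pt,aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal{F}_{\rm neq}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal cooling-power gain from the genuine quantum Mpemba effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pulse that drives a system away from equilibrium can make it thermalize sooner. A recent experiment used this genuine quantum Mpemba effect (QME) in an Otto refrigerator and reported a power gain of about $6\%$, at the expense of efficiency. Here, we find the largest gain that such a pulse can give once its work cost is counted. For a working medium of any finite dimension, and at every coefficient of performance, the gain is bounded by an explicit function of the slowest and fastest population relaxation rates and of the fixed part of the cycle time. The bound is sharp: three-level media with a genuine QME approach it while their efficiency approaches the Carnot value. The gain can therefore be arbitrarily large with no loss of efficiency, even against conventional cycles with optimized hot spectrum and contact time. Three levels are necessary, since no pulse improves a qubit refrigerator.
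\end{abstract}

\maketitle

Slow thermalization limits the power of thermal machines. The Mpemba effect, in which a state farther from equilibrium overtakes a closer one~\cite{Mpemba,Teza}, offers a way around this limit. In Markovian dynamics it occurs when the farther state has less weight on the slowest mode~\cite{LuRaz}, and it is called strong when that weight vanishes~\cite{Klich}. In a quantum system the weight can be removed by a unitary pulse~\cite{Carollo}. Moroder et al.~\cite{Moroder} call the result a \textit{genuine} quantum Mpemba effect (QME) if the pulse raises the non-equilibrium free energy and the two free-energy curves later cross.

Schnepper et al.~\cite{Schnepper} observed the genuine QME in a nuclear spin and placed the pulse before the hot stroke of an Otto refrigerator. They reported a power gain of about $6\%$, argued that the cost of the pulse necessarily lowers the efficiency, and left the resulting trade-off open. Earlier theory had found Mpemba enhancements in particular Otto engines, including higher power at a given efficiency in a three-state model~\cite{Lin,Liu}. Related speed-ups are known for the transient of an autonomous refrigerator~\cite{Mondal}, for qubit reset~\cite{Lejeune}, for erasure~\cite{Chattopadhyay}, and for slowly driven Carnot engines~\cite{Canzio}. To our knowledge, none of these works determines how large the gain can be.

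Here, we answer this question for the cycle of Ref.~\cite{Schnepper}. We compare the heat extracted per unit time with and without the pulse, under the same efficiency requirement, and optimize both cycles. We prove a bound on the gain in every finite dimension, Eq.~\eqref{bound}. We then show that qutrits with a strong genuine QME saturate it, Eq.~\eqref{sharp}, and that qubits gain nothing, Eq.~\eqref{qubit}. All results are analytical. The proofs not given in the text are in the End Matter.

\textit{Theoretical framework}\textemdash We set $\hbar=k_B=1$ and consider baths at temperatures $0<T_c<T_h$, with $\beta_{c,h}=1/T_{c,h}$. The working medium has levels $0=\omega_0<\dots<\omega_{d-1}$ at the cold bath and tunable levels $0=\Omega_0<\dots<\Omega_{d-1}$ at the hot bath. The corresponding Gibbs populations are $p_i\propto e^{-\beta_c\omega_i}$ and $\pi_i\propto e^{-\beta_h\Omega_i}$.

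The hot bath acts through a Davies generator~\cite{Davies}. The populations then decouple from the coherences and obey
\begin{equation}
\dot x=Mx,\qquad M_{ij}\pi_j=M_{ji}\pi_i .
\end{equation}
A \textit{medium} consists of a cold spectrum and a rate matrix $M(\Omega)$ that depends continuously on the hot spectrum. We assume that the $d-1$ relaxation rates of $M(\Omega)$ always lie in an interval $[\gamma,\Gamma]$, with $\gamma>0$. The transition rates are otherwise arbitrary.

The cycle starts in the cold Gibbs state. An adiabatic expansion $\omega\to\Omega$ is followed by an arbitrary unitary pulse $\hat U$, which gives the populations $q_i=\sum_j|U_{ij}|^2p_j$. Contact with the hot bath for a time $t$ turns them into $x_t=e^{tM}q$. The adiabatic compression may be accompanied by any permutation $V$ of the levels. As in Ref.~\cite{Schnepper}, complete thermalization with the cold bath closes the cycle, and all steps other than the hot contact take a fixed total time $\bar\tau>0$.

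The heat extracted from the cold bath and the heat released to the hot bath are
\begin{equation}\label{heats}
Q_c=\omega\cdot(p-Vx_t),\qquad Q_h=\Omega\cdot(q-x_t).
\end{equation}
The cooling power is $Q_c/(\bar\tau+t)$. The efficiency is measured by the coefficient of performance (COP), $Q_c/(Q_h-Q_c)$, whose denominator is the total work, pulses included. For $Q_c>0$ the second law places the COP between $0$ and the Carnot value $\eps_C=T_c/(T_h-T_c)$. Given $0<\eps<\eps_C$, such a cycle has COP at least $\eps$ exactly when
\begin{equation}\label{Teps}
Q_c\ge T_\eps\,\beta_hQ_h,\qquad T_\eps\equiv\frac{\eps\,T_h}{1+\eps}<T_c .
\end{equation}

The pulse changes the free energy $\F=\mathrm{Tr}(\hat H\hat\rho)+T_h\mathrm{Tr}(\hat\rho\ln\hat\rho)$ by its work cost, $\Omega\cdot(q-p)$. The state after the expansion is the unique energy minimum on its unitary orbit. Hence every pulse either raises $\F$ or does nothing.

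Let $P_{\rm mb}(\eps)$ be the supremum of the cooling power over all $\Omega$, $t$, $\hat U$ and $V$ that give a COP of at least $\eps$. Let $P_0(\eps)$ be the same supremum over \textit{conventional} cycles, those with $q=p$. Our figure of merit is
\begin{equation}
\R(\eps)=P_{\rm mb}(\eps)/P_0(\eps).
\end{equation}
A gain $\R>1$ therefore cannot be reproduced by retuning the hot levels or the contact time, nor by any pulse that does not raise the free energy.

\textit{Bounding the Mpemba gain}\textemdash The bound separates into a thermodynamic factor and a kinetic factor. For $0<\lambda<T_c$, define
\begin{align}
\Phi(\lambda)&=\max_s\,\sum_i(p_i-s_i)(\omega_i+\lambda\ln s_i),\label{Phi}\\
Q_*(\eps)&=\inf_{0<\lambda<T_\eps}\frac{\Phi(\lambda)}{1-\lambda/T_\eps},\label{Qstar}
\end{align}
where $s$ runs over strictly positive probability vectors. Equation~\eqref{Phi} optimizes the spectrum of a fully thermalizing refrigerator, a problem of the kind studied in Ref.~\cite{Allahverdyan}. The heat $Q_*(\eps)$ is positive and does not depend on the rates. The kinetic factor is
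\begin{equation}
\mu(k)=\max_{t>0}\frac{1-e^{-kt}}{\bar\tau+t}\le k .
\end{equation}

Our first result is that, for every medium and every $0<\eps<\eps_C$,
\begin{equation}\label{sandwich}
\mu(\gamma)\,Q_*(\eps)\le P_0(\eps)\le P_{\rm mb}(\eps)\le\mu(\Gamma)\,Q_*(\eps).
\end{equation}
Consequently,
\begin{equation}\label{bound}
\R(\eps)\le\R_{\max}\equiv\frac{\mu(\Gamma)}{\mu(\gamma)}\le\frac{\Gamma}{\gamma},
\end{equation}
where the last step holds because $(1-e^{-kt})/k$ decreases with $k$. At best, the pulse makes the medium perform as if all its populations relaxed at the fastest rate. The decay rates of the coherences do not enter. The ceiling $\R_{\max}$ tends to $\Gamma/\gamma$ as $\bar\tau\to0$, and it diverges as $\gamma\to0$ at fixed $\Gamma$ and $\bar\tau$.

The key step is a bound on the heat released in a finite time. For any relaxation with detailed balance and rates at most $\Gamma$, the extrapolated vector $s$ below is a probability vector, and
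\begin{equation}\label{heatbound}
\beta_hQ_h\ge-(q-x_t)\cdot\ln s,\qquad s=q-\frac{q-x_t}{1-e^{-\Gamma t}} .
\end{equation}
For $\Gamma\to\infty$ this reduces to the theorem of Shiraishi and Saito~\cite{Shiraishi}: the entropy production is at least the relative entropy $D(q\|x_t)$. The right-hand side grows as $\Gamma$ decreases, so Eq.~\eqref{heatbound} strengthens that theorem. It is an equality at all times when every rate equals $\Gamma$. Other extensions of the theorem appear in Refs.~\cite{VanVu,Gu}.

\textit{Application in a three-level Otto refrigerator}\textemdash We now show that Eq.~\eqref{bound} cannot be improved. Take $\gamma<\Gamma$ and a qutrit whose lower excited level is metastable for every tuning of $\Omega$:
\begin{equation}\label{qutrit}
M=\gamma(\Pi-1)+(\Gamma-\gamma)(K-1).
\end{equation}
Here $\Pi$ maps every distribution to $\pi$. The map $K$ leaves level $1$ untouched and shares the remaining population between levels $0$ and $2$ in the ratio $\pi_0:\pi_2$. These rates satisfy detailed balance and are realized by the jump operators $\sqrt{M_{ij}}\,|i\rangle\langle j|$, $i\ne j$. Since $K$ and $\Pi$ are projectors with $K\Pi=\Pi K=\Pi$, the relaxation rates are exactly $\gamma$ and $\Gamma$, and
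\begin{equation}\label{solution}
x_t=e^{-\Gamma t}q+(e^{-\gamma t}-e^{-\Gamma t})Kq+(1-e^{-\gamma t})\pi .
\end{equation}

The slow component of $x_t-\pi$ is $e^{-\gamma t}(Kq-\pi)$, and $Kq-\pi$ equals $q_1-\pi_1$ times a fixed nonzero vector. The excess free energy at long times is therefore
\begin{equation}\label{tail}
T_hD(x_t\|\pi)=\left[C(q_1-\pi_1)^2+o(1)\right]e^{-2\gamma t},
\end{equation}
with $C>0$ independent of $q$. Let $\hat U$ swap the two excited levels, so that $q=(p_0,p_2,p_1)$. This raises $\F$ by $(\Omega_2-\Omega_1)(p_1-p_2)>0$. By Eq.~\eqref{tail}, the swap produces a genuine QME whenever
\begin{equation}\label{genuine}
|p_2-\pi_1|<|p_1-\pi_1| .
\end{equation}

A conventional cycle can empty level $1$ only at the slow rate. Whatever its hot spectrum and its COP, it obeys (see End Matter)
\begin{equation}\label{baseline}
P_0(\eps)\le\mu(\gamma)\,\omega_1p_1+\mu(\Gamma)\,\omega_2p_2 .
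\end{equation}

For the Mpemba cycle, we choose the hot spectrum with $\pi=(1-\tfrac32p_2,\,p_2,\,\tfrac12p_2)$. It is correctly ordered because $p_2<1/3$, and it has $\Omega_2=T_h\ln(2/p_2-3)$. Now $q_1=\pi_1$, so the QME is both genuine and strong, and $x_t=\pi+e^{-\Gamma t}(q-\pi)$. We let $V$ swap the excited levels back. Equation~\eqref{heats} gives
\begin{equation}
\frac{Q_c}{\omega_1}=\frac{Q_h}{\Omega_2}=(1-e^{-\Gamma t})\left(p_1-\frac{p_2}{2}\right).
\end{equation}
The COP is $\eps_{\rm mb}=\omega_1/(\Omega_2-\omega_1)$ for every $t$. Optimizing $t$ and dividing by Eq.~\eqref{baseline}, we find for all $\eps\le\eps_{\rm mb}$
\begin{equation}\label{gain}
\R(\eps)\ge\frac{1-\xi/2}{\R_{\max}^{-1}+\xi\,\omega_2/\omega_1},\qquad\xi=\frac{p_2}{p_1}.
\end{equation}

Finally, take $\beta_c\omega_1=n^2$ and $\beta_c\omega_2=n^2+n$, and let $n\to\infty$. Then $\xi=e^{-n}$, and the right-hand side of Eq.~\eqref{gain} tends to $\R_{\max}$. Moreover $p_2>e^{-n^2-n}/3$, so
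\begin{equation}
T_{\eps_{\rm mb}}=\frac{\omega_1}{\ln(2/p_2-3)}>\frac{n^2\,T_c}{n^2+n+\ln6}\longrightarrow T_c ,
\end{equation}
which means that $\eps_{\rm mb}\to\eps_C$. This proves our second result. For all temperatures, all $\gamma<\Gamma$, all $\bar\tau$ and every $0<\eps<\eps_C$,
\begin{equation}\label{sharp}
\sup_{\text{all media}}\R(\eps)=\sup_{\text{qutrits}}\R(\eps)=\frac{\mu(\Gamma)}{\mu(\gamma)},
\end{equation}
and the supremum is approached by cycles with a strong genuine QME.

Moderate parameters already give large gains. Let $p\propto(1000,100,1)$, $\Gamma=100\gamma$, $\bar\tau=1/\Gamma$ and $T_h=2T_c$, so that $\eps_C=1$. The choice $t=1/\Gamma$ shows that $\mu(\Gamma)>0.316\,\Gamma$, hence $\R_{\max}>31.6$. Equation~\eqref{gain} then gives $\R>16$ at $\eps_{\rm mb}\approx0.18$. For $p\propto(10^6,100,1)$ it gives $\R>21$ at $\eps_{\rm mb}\approx0.46$. These factors hold even against conventional cycles of arbitrarily poor efficiency.

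The absolute power vanishes along the sequence $n\to\infty$, but an unbounded gain does not require this. In the End Matter we give cycles whose power tends to a positive constant and whose COP tends to any prescribed $\eps<\eps_C$, while the gain grows as $1/\gamma$. We also show there that, with both Hamiltonians held fixed, adding the two swaps can produce a genuine QME and raise the power and the COP together. A loss of efficiency is thus not inherent in the genuine QME.

\textit{Two levels are not enough}\textemdash For a qubit we can drop two assumptions. We allow arbitrary unitaries between the thermal strokes in both directions, and incomplete thermalization with both baths. Let $\omega$ and $\Omega$ be the gaps, and let $z_c=\tanh(\beta_c\omega/2)$ and $z_h=\tanh(\beta_h\Omega/2)$ be the equilibrium polarizations. Suppose that the two Davies maps shrink deviations of the polarization by factors $a_c,a_h\in[0,1)$. Our third result is that every limit cycle with $Q_c>0$ satisfies
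\begin{equation}\label{qubit}
\begin{split}
Q_c&\le\frac{\omega}{2}(z_h-z_c)\frac{(1-a_c)(1-a_h)}{1-a_ca_h},\\
\mathrm{COP}&\le\frac{\omega}{\Omega-\omega}.
\end{split}
\end{equation}
The right-hand sides are the known values for the frictionless Otto cycle with the same stroke times~\cite{Feldmann}. Hence $\R(\eps)=1$ for every qubit. This agrees with earlier findings that incoherent cycles perform best in two-level machines~\cite{Erdman,Pekola}.

Equation~\eqref{qubit} does not conflict with the QME observed in Ref.~\cite{Schnepper}. The $6\%$ reported there is a ratio of cycle durations at equal trace distance $\delta$ from the hot Gibbs state, and equal distance does not imply equal heat. Indeed, the parameters quoted there give $z_h\approx0.40<z_c\approx0.997$, for which Eq.~\eqref{qubit} excludes $Q_c>0$. Our qutrit also improves that threshold ratio without limit. Its two trace distances decay as $e^{-\Gamma t}$ and $e^{-\gamma t}$, so the ratio tends to $\Gamma/\gamma$ as $\delta\to0$.

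\textit{Conclusions}\textemdash We have determined the largest cooling-power gain that a Mpemba pulse can give to an Otto refrigerator. It equals $\mu(\Gamma)/\mu(\gamma)$ at every efficiency below the Carnot value. Three levels are necessary for any gain and sufficient to approach the optimum. The saturating cycle uses no coherence. It moves population into a rapidly relaxing level, an idea familiar from three-level masers~\cite{Scovil} and algorithmic cooling~\cite{Boykin}, and it needs only two selective pulses and one long-lived level. For $d\ge3$, our bound assumes complete cold thermalization and a compression that maps levels to levels. Whether it survives without these assumptions remains open.

\onecolumngrid
\begin{center}\large\textbf{End Matter}\end{center}
\twocolumngrid

\textit{Heat released in a finite time}\textemdash We first prove Eq.~\eqref{heatbound}. Products, quotients and logarithms of vectors are taken entrywise, and $\av{u}=\sum_i\pi_iu_i$. Let $\Lambda$ be the transpose of $e^{tM}$, and put $a=e^{-\Gamma t}$. The matrix $\Lambda$ has nonnegative entries and fixes the constant vector $1$. By detailed balance it is self-adjoint for the inner product $\av{uv}$, and
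\begin{equation}
x_t=\pi\,\Lambda f,\qquad f=q/\pi>0 .
\end{equation}
On vectors of zero mean, its eigenvalues lie in $[a,e^{-\gamma t}]$.

Define $G=(\Lambda-a)/(1-a)$. This matrix is self-adjoint and positive semidefinite, and $G1=1$. Its off-diagonal entries are nonnegative because those of $\Lambda$ are. Its diagonal entries are nonnegative because it is positive semidefinite. Thus $G$ is stochastic. With $g=Gf>0$, the vector $s=\pi g$ is a strictly positive probability vector, and
\begin{equation}\label{mix}
x_t=aq+(1-a)s .
\end{equation}
It is therefore the vector $s$ of Eq.~\eqref{heatbound}.

We claim that $\av{u/Gu}\le1$ for every strictly positive $u$. (This step was suggested by degree estimates for locally dense graphs~\cite{Reiher}.) Put $v=Gu$, $h=u/v$ and $C_{ij}=\pi_iG_{ij}=C_{ji}\ge0$. Then
\begin{equation}
\begin{split}
\av{h}^2\le\av{h\,Gh}&=\sum_{ij}C_{ij}\frac{u_iu_j}{v_iv_j}\\
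&\le\sum_{ij}C_{ij}\frac{u_iu_j}{v_i^2}=\av{h}.
\end{split}
\end{equation}
The first inequality is the positivity of $G$ on $h-\av{h}$. The second uses $2/(v_iv_j)\le v_i^{-2}+v_j^{-2}$ and the symmetry of $C_{ij}$. Hence $\av{h}\le1$, as claimed.

Now take $u=f+y$ with a constant $y\ge0$. Since $Gu=g+y$, the claim reads $\av{(f-g)/(g+y)}\le0$. We insert $\ln g=\int_0^\infty[(1+y)^{-1}-(g+y)^{-1}]\,dy$ and use $\av{f-g}=0$ to obtain
\begin{equation}
\av{(f-g)\ln g}=-\int_0^\infty\Big\langle\frac{f-g}{g+y}\Big\rangle\,dy\ge0 .
\end{equation}
Equivalently, $(q-s)\cdot\ln s\ge(q-s)\cdot\ln\pi$. Since $\beta_hQ_h=-(q-x_t)\cdot\ln\pi$ and $q-x_t=(1-a)(q-s)$, Eq.~\eqref{heatbound} follows.

\textit{Upper bound for arbitrary pulses}\textemdash Let $s^\downarrow$ be $s$ sorted in decreasing order. The matrix $|U_{ij}|^2$ is doubly stochastic, so by Birkhoff's theorem $q$ is a mixture of permutations of $p$. As $p_i$ decreases and $\omega_i$ increases with $i$, the rearrangement inequality gives
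\begin{equation}
\begin{gathered}
\omega\cdot Vq\ge\omega\cdot p,\qquad\omega\cdot Vs\ge\omega\cdot s^\downarrow,\\
q\cdot\ln s\le p\cdot\ln s^\downarrow .
\end{gathered}
\end{equation}
Combining these with Eqs.~\eqref{mix} and~\eqref{heatbound}, we get
\begin{align}
Q_c&\le(1-a)\,\omega\cdot(p-s^\downarrow),\\
\beta_hQ_h&\ge-(1-a)\,(p-s^\downarrow)\cdot\ln s^\downarrow .
\end{align}
Every cycle therefore obeys $Q_c-\lambda\beta_hQ_h\le(1-a)\Phi(\lambda)$. If its COP is at least $\eps$, Eq.~\eqref{Teps} shows that the left-hand side is at least $(1-\lambda/T_\eps)Q_c$. Taking the infimum over $\lambda<T_\eps$ yields $Q_c\le(1-e^{-\Gamma t})Q_*(\eps)$. Division by $\bar\tau+t$ proves the upper bound in Eq.~\eqref{sandwich}.

\textit{Lower bound without pulses}\textemdash Fix $t>0$. We construct a conventional cycle with COP exactly $\eps$ and $Q_c\ge(1-e^{-\gamma t})Q_*(\eps)$.

The function maximized in Eq.~\eqref{Phi} is strictly concave and tends to $-\infty$ at the boundary of the simplex. It has a unique maximizer, which we now denote by $s$. With $f=p/s$, stationarity gives
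\begin{equation}\label{stationary}
\omega_i+\lambda\ln s_i=\lambda f_i+\text{const}.
\end{equation}
Because $p_i\propto e^{-\beta_c\omega_i}$, this is equivalent to
\begin{equation}\label{feq}
f_i+\ln f_i=(1/\lambda-\beta_c)\,\omega_i+c .
\end{equation}
The constant $c$ is fixed by $\sum_ip_i/f_i=1$. This sum is continuous in $(\lambda,c)$ and strictly decreasing in $c$, so $s$ is continuous in $\lambda$. For $\lambda<T_c$, Eq.~\eqref{feq} makes $f_i$ strictly increasing in $i$, and hence $s_i=p_i/f_i$ is strictly decreasing. Thus $\Omega_i=T_h\ln(s_0/s_i)$ is an admissible hot spectrum, with $\pi=s$.

Equation~\eqref{stationary} gives $\Phi(\lambda)=\lambda(\av{f^2}-1)>0$. Also, $-(p-s)\cdot\ln s$ is the covariance of the increasing sequences $f$ and $-\ln s$, so it is positive. Using the maximizer for $\lambda=T_\eps$ as a trial vector at smaller $\lambda$, we conclude that $Q_*(\eps)\ge\Phi(T_\eps)>0$.

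Run the cycle with this hot spectrum, $\hat U=1$ and $V=1$. By Eq.~\eqref{stationary} and the spectral bound on $\Lambda$,
\begin{equation}\label{lower}
Q_c-\lambda\beta_hQ_h=\lambda\av{f(1-\Lambda)f}\ge(1-e^{-\gamma t})\Phi(\lambda).
\end{equation}
It remains to tune $\lambda$ so that the COP equals $\eps$. Self-adjointness of $\Lambda$ gives
\begin{equation}
\beta_hQ_h=\sum_{i<j}s_i\Lambda_{ij}(f_j-f_i)\ln\frac{s_i}{s_j},
\end{equation}
where every term is nonnegative. We keep only the terms with $i=0$. For these, $f_j-f_0\ge f_1-f_0$ and $s_0/s_j\ge f_1/f_0$. The spectral bound, applied to the indicator of level $0$, gives
\begin{equation}
\sum_{j\ge1}s_0\Lambda_{0j}\ge(1-e^{-\gamma t})\,s_0(1-s_0).
\end{equation}
Since $f$ is increasing with mean $1$, we have $f_0\le1$ and $s_0\ge p_0$. Moreover $1-s_0\ge p_1/f_1$. Hence
\begin{equation}\label{Qhlow}
\beta_hQ_h\ge(1-e^{-\gamma t})\,p_0p_1\Big(1-\frac{f_0}{f_1}\Big)\ln\frac{f_1}{f_0}>0 .
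\end{equation}

The ratio $\Theta(\lambda)=Q_c/(\beta_hQ_h)$ is thus well defined. It is continuous on $(0,T_c)$ because $M(\Omega)$ is continuous. Equation~\eqref{lower} gives $\Theta(T_\eps)>T_\eps$. As $\lambda\to0$, Eq.~\eqref{feq} and $f_0\le1$ force $f_1/f_0\to\infty$. Then $Q_h\to\infty$ by Eq.~\eqref{Qhlow}, while $0<Q_c\le\omega\cdot p$, so $\Theta\to0$.

By the intermediate value theorem, $\Theta(\lambda)=T_\eps$ for some $\lambda\in(0,T_\eps)$. That cycle has COP $\eps$, and Eq.~\eqref{lower} becomes $(1-\lambda/T_\eps)Q_c\ge(1-e^{-\gamma t})\Phi(\lambda)$. Hence $Q_c\ge(1-e^{-\gamma t})Q_*(\eps)$. Optimizing $t$ completes the proof of Eq.~\eqref{sandwich}.

\textit{Conventional qutrit cycles}\textemdash To prove Eq.~\eqref{baseline}, set $q=p$ in Eq.~\eqref{solution}. Then $Q_c$ is a weighted average of $\omega\cdot(p-Vx)$ over $x=p$, $Kp$ and $\pi$. For $x=p$ this quantity is at most $0$, by rearrangement. For $x=\pi$ it is at most $\omega_1p_1+\omega_2p_2$.

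For $x=Kp$, level $1$ still holds the population $p_1$. The permutation $V$ sends either this population or all of the remaining $1-p_1>p_1$ to excited levels. So $\omega\cdot VKp\ge\omega_1p_1$, and the quantity is at most $\omega_2p_2$. Summing the three contributions gives
\begin{equation}
Q_c\le(1-e^{-\gamma t})\,\omega_1p_1+(1-e^{-\Gamma t})\,\omega_2p_2 ,
\end{equation}
which implies Eq.~\eqref{baseline}. The state is diagonal, so by Birkhoff's theorem this also holds for an arbitrary unitary compression.

\textit{Unbounded gain at finite power}\textemdash For a general hot spectrum, let $w=e^{-\beta_h\Omega_2}$, and let both $\hat U$ and $V$ swap the excited levels. Acting on $q$, the map $K$ moves the population $m=(p_1-wp_0)/(1+w)$ from level $2$ to level $0$. With $A=1-e^{-\gamma t}$ and $B=e^{-\gamma t}-e^{-\Gamma t}>0$, Eq.~\eqref{solution} gives
\begin{equation}\label{swap}
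\begin{split}
Q_c&=A\,\omega\cdot(p-V\pi)+B\,\omega_1m,\\
Q_h&=A\,\Omega\cdot(q-\pi)+B\,\Omega_2m .
\end{split}
\end{equation}

Fix $\Gamma$, $\bar\tau$ and $\eps<\eps_C$. Choose $\omega_1$ with $\omega_1(1/T_\eps-\beta_c)>\ln2$, and set $\Omega_2=\omega_1(1+1/\eps)$. Then $2w<w_c\equiv e^{-\beta_c\omega_1}$, which is equivalent to $2w/(1+2w)<w_c/(1+w_c)$. We can therefore fix $\Omega_1<\Omega_2$ such that $2\pi_1<w_c/(1+w_c)$.

Let $\gamma\to0$ with $\omega_2=2T_c\ln(\Gamma/\gamma)$. Then $p_2\le(\gamma/\Gamma)^2$ and $p_1\to w_c/(1+w_c)$, so the condition~\eqref{genuine} for a genuine QME eventually holds. Also $m\to m_0>0$. At the time $t$ that attains $\mu(\Gamma)$, the terms proportional to $A$ in Eq.~\eqref{swap} are $O(\gamma\omega_2)$ and vanish. The power tends to $\mu(\Gamma)\omega_1m_0>0$, and the COP tends to $\eps$. By Eq.~\eqref{baseline}, all conventional cycles have power $O(\gamma)$. The gain thus grows as $1/\gamma$.

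\textit{Higher power and efficiency at fixed Hamiltonians}\textemdash Choose $\beta_h\Omega_2=\beta_c\omega_2$, so that $w=p_2/p_0$ and $Kp=p$. Assume $\omega_1>w(\omega_2-\omega_1)$, which holds for both cold spectra used as examples in the main text. Without pulses, $x_t=(1-A)p+A\pi$ is decreasing in the level index, so $V=1$ is the best compression. The heats are $A\,\omega\cdot(p-\pi)$ and $A\,\Omega\cdot(p-\pi)$. The COP is therefore independent of $t$, and the power is largest at the time $t_\gamma$ that attains $\mu(\gamma)$.

Evaluate the formulas first at $\Omega_1=\Omega_2$. There $\pi=(1,w,w)/(1+2w)$ and $\eta\equiv\pi_0-p_0>0$, with
\begin{equation}
p_1-\pi_1=(1+w)\eta,\qquad p_2-\pi_2=-w\eta .
\end{equation}
In particular, Eq.~\eqref{genuine} holds. The cycle without pulses has
\begin{equation}
Q_c=A\eta\,[\omega_1-w(\omega_2-\omega_1)],\qquad Q_h=A\eta\,\Omega_2 ,
\end{equation}
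so $0<Q_c/Q_h<\omega_1/\Omega_2$. By Eq.~\eqref{swap}, the two swaps add $B\omega_1m$ to $Q_c$ and $B\Omega_2m$ to $Q_h$, where $m=(p_1-p_2)/(1+w)>0$. At $t=t_\gamma$ they strictly increase both $Q_c$ and $Q_c/Q_h$.

By continuity, these strict inequalities persist for $\Omega_1$ slightly below $\Omega_2$, where the first swap strictly raises $\F$. The cycle then has a genuine QME. It exceeds every conventional cycle with the same two Hamiltonians in both power and COP.

\textit{Qubit limit cycles}\textemdash Let $r$ be the length of the Bloch vector and $z$ its component along the ground state of the current Hamiltonian. A Davies map with equilibrium polarization $z_b\ge0$ acts as
\begin{equation}
z'=az+(1-a)z_b,\qquad r'^2=z'^2+\chi\,(r^2-z^2),
\end{equation}
where $0\le\chi\le a$ expresses the condition $T_2\le2T_1$. The generalized amplitude damping of Ref.~\cite{Schnepper} has $\chi=a$. We need three properties:
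\begin{align}
r'-z'&\le r-z,\label{q1}\\
r'^2&\le ar^2+(1-a)z_b^2,\label{q2}\\
r'&\le ar+(1-a)z_b\quad\text{if }r\le z_b .\label{q3}
\end{align}
For Eq.~\eqref{q1}, put $u=r-z\ge0$. Since $az\le z'$,
\begin{equation}
r'^2\le z'^2+au(u+2z)\le(z'+u)^2,
\end{equation}
and $z'+u\ge r-(1-a)z\ge0$. For the other two, note that $z'^2+a(r^2-z^2)$ is a concave quadratic in $z$ with its maximum at $z=z_b$. Its value there gives Eq.~\eqref{q2}. If $r\le z_b$, its maximum over $|z|\le r$ is at $z=r$, which gives Eq.~\eqref{q3}.

Unitaries preserve $r$. In a limit cycle, the cold stroke therefore takes some $r_1$ to $r_2$, and the hot stroke takes $r_2$ back to $r_1$. Let $\Delta=2Q_c/\omega>0$ be the drop of $z$ during the cold stroke. If $z$ is the initial polarization of that stroke, then
\begin{equation}\label{cold}
\Delta=(1-a_c)(z-z_c)\le(1-a_c)(r_1-z_c).
\end{equation}
Applying Eq.~\eqref{q1} to each stroke gives
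\begin{equation}\label{chain}
\Delta\le r_1-r_2\le2Q_h/\Omega .
\end{equation}
In particular $r_2<r_1$, and Eq.~\eqref{q2} for the hot stroke implies $r_1\le z_h$. Equation~\eqref{q3} then applies and yields
\begin{equation}\label{hot}
z_h-r_1\ge a_h(z_h-r_2)\ge a_h(z_h-r_1+\Delta).
\end{equation}
Equations~\eqref{cold} and~\eqref{hot} together give
\begin{equation}
z_h-z_c\ge\Delta\left[\frac{1}{1-a_c}+\frac{a_h}{1-a_h}\right],
\end{equation}
which is the first bound in Eq.~\eqref{qubit}. It shows that $z_h>z_c$, and hence $\Omega>\omega$. Equation~\eqref{chain} gives $Q_h\ge(\Omega/\omega)Q_c$, which is the second bound.

\end{document}
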